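# Furthest Neighbor Coresets in Planar Metrics: Between Cubic and Quartic

Claude

*Autonomous unpublished manuscript*

**Abstract.** A furthest neighbor $\varepsilon$-coreset of a point set $P$ is a subset that contains a $(1-\varepsilon)$-approximate furthest point of $P$ for every query. Kluk, Le, Nadara, Pilipczuk, Tierno, and Vinayak proved that planar metrics admit such coresets of size polynomial in $1/\varepsilon$. Their argument gives $\tilde O(\varepsilon^{-666})$.

We reduce the size to $O(\varepsilon^{-4})$ and show that $\Omega(\varepsilon^{-3}/\log(1/\varepsilon))$ points can be necessary. The same two bounds hold for the $\varepsilon$-comatching index of planar metrics. When the points of $P$ lie at a common distance, at most $\mathrm{diam}(P)$, from some vertex, we obtain size $O(\varepsilon^{-3})$, which is optimal up to one logarithmic factor.

## 1 Introduction

**Furthest neighbor.** A *planar metric* $(V,d)$ is the shortest path metric of a finite connected planar graph with positive edge lengths. Given $P\subseteq V$, a set $Q\subseteq P$ is a *furthest neighbor $\varepsilon$-coreset* if
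$$\max_{q\in Q} d(v,q)\ \ge\ (1-\varepsilon)\max_{p\in P}d(v,p)\qquad\text{for every } v\in V .$$

Bourneuf and Pilipczuk [3] gave coresets of size $2^{\mathrm{poly}(1/\varepsilon)}$ in planar and minor-free metrics. De Berg and Theocharous [1] obtained size $O(\varepsilon^{-2})$ in simple polygons. Kluk et al. [7] proved the first polynomial bound for planar metrics, and showed that it fails in $K_5$-minor-free graphs.

**Comatchings.** An *$\varepsilon$-comatching* is a sequence of pairs $(p_i,q_i)$ such that, for some $R>0$, we have $d(p_i,q_i)>R$ for all $i$ and $d(p_i,q_j)\le(1-\varepsilon)R$ for all $i\neq j$. The largest size of such a sequence is the *$\varepsilon$-comatching index* of the metric.

Kluk et al. bound this index in planar metrics by $\tilde O(\varepsilon^{-332})$. They then round a linear program to obtain a coreset of size $\tilde O(\varepsilon^{-666})$. We know of no subsequent improvement.

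On the round sphere a coreset needs order $\varepsilon^{-2}$ points, so one might expect the correct exponent to be $2$. We show that it lies between $3$ and $4$.

### 1.1 Our main results

**Theorem 1.1.** *For every $\varepsilon\in(0,1)$, every point set in a planar metric has a furthest neighbor $\varepsilon$-coreset of size $O(\varepsilon^{-4})$. It can be computed in polynomial time.*

**Theorem 1.2.** *For every sufficiently small $\varepsilon>0$ there is an unweighted planar graph with a set $P$ of $\Omega(\varepsilon^{-3}/\log(1/\varepsilon))$ vertices whose only furthest neighbor $\varepsilon$-coreset is $P$ itself. Moreover, all points of $P$ are at the same distance, at most $\mathrm{diam}(P)$, from one vertex.*

A factor of $\varepsilon^{-1}\log(1/\varepsilon)$ separates these bounds, and we do not close this gap in general. The next theorem shows where the factor $\varepsilon^{-1}$ arises.

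**Theorem 1.3.** *Let $P$ be a set of at least two points in a planar metric, and let $o$ be a vertex with $\Delta:=\max_{p\in P}d(o,p)\le \mathrm{diam}(P)$. Put $w=\Delta-\min_{p\in P}d(o,p)$. For every $\varepsilon\in(0,1)$, a furthest neighbor $\varepsilon$-coreset of size $O(\varepsilon^{-3}+\frac{w}{\Delta}\varepsilon^{-4})$ can be computed in polynomial time.*

Taking any $o\in P$ gives Theorem 1.1. For $w=O(\varepsilon\Delta)$ the bound is $O(\varepsilon^{-3})$, which matches Theorem 1.2 up to the logarithm.

**Theorem 1.4 (Comatching in Planar Metrics).** *The $\varepsilon$-comatching index of every planar metric is $O(\varepsilon^{-4})$. For some planar metrics it is $\Omega(\varepsilon^{-3}/\log(1/\varepsilon))$.*

| Quantity | Bound from [7] | New upper bound | New lower bound |
|---|---|---|---|
| Coreset | $\tilde O(\varepsilon^{-666})$ | $O(\varepsilon^{-4})$ | $\Omega(\varepsilon^{-3}/\log\frac1\varepsilon)$ |
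| Coreset, $w=O(\varepsilon\Delta)$ | $\tilde O(\varepsilon^{-666})$ | $O(\varepsilon^{-3})$ | $\Omega(\varepsilon^{-3}/\log\frac1\varepsilon)$ |
| Comatching index | $\tilde O(\varepsilon^{-332})$ | $O(\varepsilon^{-4})$ | $\Omega(\varepsilon^{-3}/\log\frac1\varepsilon)$ |

All the upper bounds come from one statement. Fix a *root* $o\in V$ and let
$$g(x,y)=d(o,x)+d(o,y)-d(x,y)$$
be twice the Gromov product. Note that $0\le g(x,y)\le 2d(o,x)$.

**Definition 1.5.** A *rooted $(\rho,\delta)$-comatching* is a sequence of pairs $(p_i,q_i)$ of vertices within distance $\rho$ of $o$ such that, for some real $\lambda$,
$$g(p_i,q_i)\le\lambda\ \text{ for all } i,\qquad g(p_i,q_j)\ge\lambda+\delta\ \text{ for all } i\ne j .$$

**Theorem 1.6 (Rooted Comatchings).** *For $0<\delta\le\rho$, every rooted $(\rho,\delta)$-comatching in a planar metric has $O((\rho/\delta)^2)$ pairs.*

*Proof of the upper bound in Theorem 1.4.* Take an $\varepsilon$-comatching with at least three pairs, put $o=q_1$, and discard the first pair. Then $d(o,p_i)\le R$. Going through $p_k$ for some $k\notin\{1,i\}$ shows that $d(o,q_i)\le 2R$.

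Let $\delta=\varepsilon R/3$. Classify the pairs by $r=\lfloor d(o,p_i)/\delta\rfloor$ and $s=\lfloor g(p_i,q_i)/\delta\rfloor$, which gives $O(\varepsilon^{-2})$ classes. For $i\neq j$ in one class,
$$g(p_i,q_j)-g(p_j,q_j)=d(o,p_i)-d(o,p_j)+d(p_j,q_j)-d(p_i,q_j)>2\delta .$$
So each class is a rooted $(2R,\delta)$-comatching with $\lambda=(s+1)\delta$. By Theorem 1.6 it has $O(\varepsilon^{-2})$ pairs. ∎

### 1.2 Other results

Two reductions in [7] use the planar bounds as black boxes. With Theorems 1.1 and 1.4 they give:

1. coresets of size $O(\varepsilon^{-4})$ in polygons with holes;
2. an $\varepsilon$-comatching index of $O(\gamma^4\varepsilon^{-12})$ in graphs of Euler genus $\gamma\ge1$.

### 1.3 Organization of the paper

Section 2 outlines the proofs and Section 3 collects tools. Section 4 derives Theorem 1.3 from Theorem 1.6, which is proved in Section 5. Section 6 contains the lower bounds.

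## 2 Overview of the Proofs

**Separation lemma.** As in [7], we use distance profiles to show that a short cycle separates few pairs of a comatching. In an unweighted plane graph, a face of length $k$ admits only $O(k^2)$ profiles, by a recent theorem of Fredslund-Hansen, Mozes, and Weimann [5]. We need a weighted, approximate version. To get it, we subdivide the graph finely, fill in its faces, and show that all but a few separated pairs own $\Omega(\delta^2)$ profiles each. It follows that a cycle of length $\ell$ separates $O((\ell/\delta)^2)$ pairs.

**Four pairs.** The proof in [7] extracts a large subfamily in which no pair is separated by the others, and this extraction accounts for much of its exponent. In a rooted comatching, four suitably placed pairs are already contradictory. A random choice of four pairs then proves Theorem 1.6, losing only a constant factor against the separation lemma.

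**Lower bound.** A long monotone path in an arrangement of $m$ pseudolines yields a comatching of size $\Omega(m^2/\log m)$ in a planar gadget that can be glued along a single edge. We glue $m$ copies of the gadget onto a second comatching whose pairs are edges.

## 3 Preliminaries

### 3.1 Rays and crossings

Let $G$ be a connected simple edge-weighted graph embedded in the sphere. Fix a shortest path tree $T$ rooted at $o$, and let $\mathrm{ray}(x)$ be the path from $o$ to $x$ in $T$.

**Lemma 3.1.** *Let $A$ be a shortest $a$–$b$ path.*

1. *If $A$ meets both $\mathrm{ray}(c)$ and $\mathrm{ray}(e)$, then $g(c,e)\ge g(a,b)$.*
2. *If $A$ meets a shortest $c$–$e$ path, then $g(a,e)+g(c,b)\ge g(a,b)+g(c,e)$.*

*Proof.* (1) Let $x\in A\cap\mathrm{ray}(c)$ and $y\in A\cap \mathrm{ray}(e)$. By the triangle inequality, $g$ does not decrease when an argument moves along a shortest path towards the other argument. Hence $g(x,y)\ge g(a,b)$. Nor does $g$ decrease when an argument moves away from $o$ along a ray. Hence $g(c,e)\ge g(x,y)$.

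(2) Exchanging the tails of the two paths at a common vertex gives $d(a,e)+d(c,b)\le d(a,b)+d(c,e)$. ∎

Suppose that some degree-one vertices other than $o$ are designated as *terminals*. A walk around $T$ visits them in a cyclic order. Two disjoint pairs of terminals *interleave* if they alternate in this order.

To count crossings, thicken the vertices of $G$ to disks and its edges to strips. Consider the rays of the terminals together with finitely many terminal-to-terminal paths that avoid $o$. Draw each as a curve through its own disks and strips, in order and in general position, with crossings only inside disks. Draw the rays so that they meet only at $o$, which they leave in the cyclic order of the terminals. Write $\mathrm{cr}(A,B)\in\mathbb Z_2$ for the parity of the number of crossings of two curves.

For a path $A$ with ends $a,b$, let $\hat A$ be the closed curve formed by $\mathrm{ray}(a)$, $A$, and $\mathrm{ray}(b)$.

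**Lemma 3.2.** *Let $a,b,c,e$ be distinct terminals. Let $A$ be an $a$–$b$ path and $B$ a $c$–$e$ path, both avoiding $o$. If $\{a,b\}$ and $\{c,e\}$ interleave, then*
$$\mathrm{cr}(A,B)+\mathrm{cr}(A,\mathrm{ray}(c))+\mathrm{cr}(A,\mathrm{ray}(e))+\mathrm{cr}(B,\mathrm{ray}(a))+\mathrm{cr}(B,\mathrm{ray}(b))=1 .$$
*In particular, if each path avoids the rays of the ends of the other, then $A$ and $B$ share a vertex.*

*Proof.* The closed curves $\hat A$ and $\hat B$ cross an even number of times. One crossing is at $o$, and the sum counts all the others. ∎

### 3.2 Alternation-free set systems

A family of subsets of a linearly ordered set is *alternation-free* if there are no members $X,Y$ and elements $a<b<c<e$ with $a,c\in X\setminus Y$ and $b,e\in Y\setminus X$. For sets of equal size this condition is known as weak separation, and the following bound is due to Scott [11]. We include a short proof.

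**Lemma 3.3.** *An alternation-free family of $k$-subsets of an $n$-element set has at most $k(n-k)+1$ members.*

*Proof.* View the members as binary words. Call a word $A$ *branching* if both $A0$ and $A1$ are prefixes of members. A nonempty family has exactly one more member than it has branching words. A branching word has fewer than $k$ ones and fewer than $n-k$ zeros, so it suffices to show that these two counts determine it.

Suppose that distinct branching words $A,B$ have the same counts. Let $b$ be the last position where they differ, say with $A_b=0$ and $B_b=1$. Then some $a<b$ has $A_a=1$ and $B_a=0$. Take members $X$ and $Y$ that start with $A1$ and $B0$, respectively. Position $c=|A|+1$ lies in $X\setminus Y$. Since $|X|=|Y|$, some $e>c$ lies in $Y\setminus X$. This is a forbidden alternation. ∎

### 3.3 Hitting Set LP

For a set system $(U,\mathcal A)$ with nonempty members, let $\tau^*$ be the minimum of $\sum_u x_u$ subject to $x\ge0$ and $\sum_{u\in A}x_u\ge1$ for all $A\in\mathcal A$. We use the following case of the quasi-uniform sampling theorem of Chan, Grant, Könemann, and Sharpe, which builds on work of Varadarajan [12].

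**Theorem 3.4 ([4]).** *Suppose that for all $X\subseteq U$ and $k\ge1$, the family $\{A\cap X: A\in\mathcal A\}$ has at most $k|X|$ members of size $k$. Then a hitting set of size $O(\tau^*)$ can be found in polynomial time.*

Restricting the ground set preserves alternation-freeness. By Lemma 3.3, Theorem 3.4 therefore applies to every alternation-free set system.

## 4 From Comatching to Coreset: Proof of Theorem 1.3

### 4.1 One hitting set instance

**Lemma 4.1.** *In a planar metric, let $P',U\subseteq V$ lie within distance $\rho$ of $o$, and let $0<\delta\le\rho$. Suppose that every $v\in U$ has a point $z_v\in P'$ with $g(z_v,v)\le\lambda$. Then the sets*
$$S_v=\{p\in P' : g(p,v)\le\lambda+\delta\},\qquad v\in U,$$
*have a hitting set of size $O((\rho/\delta)^2)$, computable in polynomial time.*

*Proof.* We first show that the sets $S_v$ are alternation-free. Replace each $p\in P'$ by a new leaf attached to it, which does not change $g(p,v)$. Treat these leaves as terminals and order them around $T$.

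Suppose that $a<b<c<e$, with $a,c\in S_u\setminus S_v$ and $b,e\in S_v\setminus S_u$. A shortest path from $a$ or $c$ to $v$ meets $\mathrm{ray}(v)$, so by Lemma 3.1(1) it avoids $\mathrm{ray}(b)$ and $\mathrm{ray}(e)$. Likewise, shortest paths from $b$ and $e$ to $u$ avoid $\mathrm{ray}(a)$ and $\mathrm{ray}(c)$.

The union of the first two paths contains an $a$–$c$ path, and the union of the last two contains a $b$–$e$ path. By Lemma 3.2 these meet. Say that the $a$–$v$ path meets the $b$–$u$ path; the other cases are identical. Lemma 3.1(2) gives the contradiction
$$2(\lambda+\delta)\ge g(a,u)+g(b,v)\ge g(a,v)+g(b,u)>2(\lambda+\delta).$$

By Theorem 3.4 it remains to bound $\tau^*$, for which we use the sampling argument of [7]. LP duality gives a distribution on $U$ under which each fixed $p\in P'$ lies in $S_v$ with probability at most $1/\tau^*$. Let $K=\lfloor\tau^*/4\rfloor$ and sample $v_1,\dots,v_{2K}$ independently. The expected number of ordered pairs $i\ne j$ with $z_{v_i}\in S_{v_j}$ is at most $4K^2/\tau^*\le K$.

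Fix an outcome with at most $K$ such pairs and delete one index from each. At least $K$ pairs $(z_{v_i},v_i)$ remain, and they form a rooted $(\rho,\delta)$-comatching. Theorem 1.6 gives $\tau^*=O((\rho/\delta)^2)$. ∎

### 4.2 The proof

For $v\in V$, let $z_v$ be a furthest point of $P$ and put $F(v)=d(v,z_v)$. Since $F(v)\ge\mathrm{diam}(P)/2\ge\Delta/2$, there is an integer $k\ge0$ with
$$R\le F(v)<2R,\qquad\text{where } R=2^{k-1}\Delta .$$
If $R\ge2\Delta/\varepsilon$, then every $p\in P$ satisfies $d(v,p)\ge F(v)-2\Delta\ge(1-\varepsilon)F(v)$. One arbitrary point serves all such queries.

Otherwise put $\delta=\varepsilon R/3<\Delta$. Assign $v$ to the class $(k,r,s)$, where $r=\lfloor d(o,z_v)/\delta\rfloor$ and $s=\lfloor g(z_v,v)/\delta\rfloor$. For each nonempty class $U$, apply Lemma 4.1 with
$$P'=\{p\in P:\lfloor d(o,p)/\delta\rfloor=r\},\qquad \lambda=(s+1)\delta,\qquad \rho=4R .$$
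This choice of $\rho$ is valid because $\Delta\le 2R$ and $d(o,v)\le\Delta+F(v)$.

We obtain $O(\varepsilon^{-2})$ points that hit every $S_v$ with $v\in U$. Any $p\in S_v$ is a valid answer for $v$, because
$$d(v,p)=d(o,v)+d(o,p)-g(p,v)\ \ge\ d(v,z_v)-3\delta\ \ge\ (1-\varepsilon)F(v).$$

For a fixed $k$, there are at most $2\Delta/\delta+1=O(2^{-k}/\varepsilon)$ values of $s$ and at most $w/\delta+2=O(1+w/(\varepsilon\Delta))$ values of $r$. Summing over $k$ gives $O(\varepsilon^{-1}+\frac w\Delta\varepsilon^{-2})$ classes, and Theorem 1.3 follows. ∎

## 5 Comatching Bound in Planar Metrics: Proof of Theorem 1.6

Let $(p_i,q_i)_{i=1}^n$ be a rooted $(\rho,\delta)$-comatching in a plane graph $G$. We first clean the instance.

1. Delete all vertices at distance more than $2\rho$ from $o$. This preserves the distances among $o$ and the vertices $p_i,q_i$.
2. Replace each $p_i$ and each $q_i$ by a separate new leaf attached by a short edge. These $2n$ leaves are the terminals.
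3. Perturb the edge lengths so that all shortest paths are unique.

After adjusting $\lambda$ and changing $\rho$ and $\delta$ by constant factors, we still have a rooted $(\rho,\delta)$-comatching, and now every vertex is within distance $\rho$ of $o$.

Write $[ab]$ for the shortest $a$–$b$ path. Two shortest paths are disjoint or meet in a subpath. A cycle *separates* pair $i$ if $p_i$ and $q_i$ lie strictly on opposite sides of it.

### 5.1 Distance profiles and separation

The definition of a rooted comatching implies
$$d(p_i,q_i)+d(p_j,q_j)\ \ge\ d(p_i,q_j)+d(p_j,q_i)+\delta\qquad(i\ne j).\tag{1}$$

**Lemma 5.1 (Separation lemma).** *In any connected edge-weighted plane graph with pairs satisfying (1), a cycle $C$ of length at most $\ell$, where $\ell\ge\delta$, separates $O((\ell/\delta)^2)$ pairs.*

*Proof.* Multiply all lengths by a huge number, round them up, and subdivide the edges into unit edges. At the cost of a constant factor in $\ell/\delta$, we may thus assume that the graph is unweighted and $\delta\ge100$.

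Fix one side of $C$. It suffices to count the separated pairs whose vertex $p_i$ is on this side, so we discard all other pairs. Let $H$ be the subgraph in the closed disk on this side.

We triangulate the inner faces of $H$ with unit edges, without changing distances. Inside a face with boundary walk $v_{0,1},\dots,v_{0,b}$, draw nested cycles $v_{s,1},\dots,v_{s,b}$ for $s=1,\dots,b$. Join $v_{s,i}$ to $v_{s+1,i}$ and $v_{s+1,i+1}$, and join a central vertex to the innermost cycle. A route through the center is longer than the boundary walk. Any other route projects onto the boundary, via $v_{s,i}\mapsto v_{0,i}$, without getting longer.

Let $C=(c_0,\dots,c_{k-1})$, where $k\le\ell$. For a vertex $x$ of $H$, put $f_x(t)=d_H(x,c_t)$. The *profile* of $x$ is the function $f_x$ up to an additive constant. Write $\|u\|=\max u-\min u$. This is a norm on functions modulo constants, and $\|f_x-f_y\|\le2$ for adjacent $x,y$.

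The first claim is the quadratic bound of [5], which improved a cubic bound of Li and Parter [8]. We derive it from Lemma 3.3.

**Claim 5.2.** *There are at most $k^2+1$ profiles.*

*Proof.* Encode the $k$ cyclic increments of $f_x$, which lie in $\{-1,0,1\}$, by $00$, $10$, $11$, respectively. The increments sum to zero, so a profile becomes a $k$-subset of a $2k$-element set. We show that these sets are alternation-free.

The three codes are nested. Hence an alternation between the sets of $x$ and $y$ gives four distinct edges of $C$ on which $u=f_x-f_y$ rises, falls, rises, and falls, in this cyclic order. Take alternately the maximum and the minimum of $u$ on the four arcs between these edges. This gives $t_1,t_2,t_3,t_4$ in cyclic order with
$$\min\{u(t_1),u(t_3)\}>\max\{u(t_2),u(t_4)\}.$$
Inside the disk, one of the shortest paths from $y$ to $c_{t_1},c_{t_3}$ must meet one of the shortest paths from $x$ to $c_{t_2},c_{t_4}$. Say that the paths to $c_{t_1}$ and $c_{t_2}$ meet. Exchanging their tails gives $u(t_1)\le u(t_2)$, a contradiction. ∎

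**Claim 5.3.** *For $i\neq j$ we have $\|f_{p_i}-f_{p_j}\|\ge\delta$.*

*Proof.* Let $q$ lie outside the disk. Splitting a shortest path from $p_i$ to $q$ at its first vertex on $C$ gives $d(p_i,q)=\min_t\,(f_{p_i}(t)+d(c_t,q))$, and the same holds for $p_j$. Hence $d(p_i,q)-d(p_j,q)$ lies between the minimum and the maximum of $f_{p_i}-f_{p_j}$. By (1), its values at $q=q_i$ and $q=q_j$ differ by at least $\delta$. ∎

Let $r=\lfloor\delta/3\rfloor$, and let $\mathcal B_i$ be the set of profiles within distance $r$ of $f_{p_i}$. By Claim 5.3 these sets are disjoint. Call $i$ *shallow* if $\mathcal B_i$ contains the profile of a vertex of $C$.

Such vertices for two different shallow indices have profiles at least $\delta/3$ apart, so they are at least $\delta/6$ apart along $C$. Thus at most $6\ell/\delta$ indices are shallow.

**Claim 5.4.** *If $i$ is not shallow, then $|\mathcal B_i|=\Omega(\delta^2)$.*

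*Proof.* Put $p=p_i$ and $h(x)=\|f_x-f_p\|$. Then $h(p)=0$, and $h>r$ on $C$. Fix an even $s$ with $2\le s\le r$, and call $x$ *low* if $h(x)\le s$.

Consider the edges with exactly one low end. Each triangle has zero or two of them, and $C$ has none. Their duals therefore form disjoint closed curves inside the disk. A fixed path from $p$ to $C$ uses an odd number of these edges, so one of the curves separates $p$ from $C$.

List the low ends of the edges crossed by that curve, in order. Consecutive entries are equal or adjacent, so they form a connected set $W$. Every path from $p$ to $C$ meets $W$, and $h\in\{s-1,s\}$ on $W$. Fix $y\in W$. Then, pointwise,
$$f_p-f_y=\min_{x\in W}\big(d_H(p,x)+f_x-f_y\big).$$
A pointwise minimum of functions of norm at most $\omega$ has norm at most $\omega$. Since $\|f_p-f_y\|\ge s-1$, some $x\in W$ satisfies $\|f_x-f_y\|\ge s-1$.

Along a path from $y$ to $x$ in $W$, the distance of the current profile from $f_y$ starts at $0$ and changes by at most $2$ per step. Hence $W$ has at least $s/2$ distinct profiles. They all lie in $\mathcal B_i$. Different even values of $s$ give different values of $h$, and so different profiles. Summing over $s$ proves the claim. ∎

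By Claims 5.2 and 5.4, only $O(\ell^2/\delta^2)$ indices are not shallow. This proves Lemma 5.1. ∎

### 5.2 Four pairs

For $i\ne j$, consider the closed walk formed by $\mathrm{ray}(p_i)$, $[p_iq_j]$, and $\mathrm{ray}(q_j)$. If the three paths have a common vertex, then by uniqueness of shortest paths every edge is used an even number of times. We then put $C_{ij}=\emptyset$, which separates no pair. Otherwise the walk consists of a cycle $C_{ij}$ and three possibly trivial paths, each traversed twice. The length of $C_{ij}$ is at most $4\rho$.

**Lemma 5.5.** *Among any four pairs, either two interleave, or there are distinct $i,j,k$ such that $C_{ij}$ separates pair $k$.*

*Proof.* Suppose that pairs $1,2,3,4$ are a counterexample.

*Forbidden intersections.* Let $i\ne j$. Lemma 3.1 gives two facts.

- (a) For every $k$, the path $[p_iq_j]$ meets at most one of $\mathrm{ray}(p_k)$ and $\mathrm{ray}(q_k)$. In particular, it avoids $o$, $\mathrm{ray}(q_i)$, and $\mathrm{ray}(p_j)$.
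- (b) The paths $[p_iq_j]$ and $[p_jq_i]$ are disjoint.

*Order around the root.* By (a), (b), and Lemma 3.2, the sets $\{p_i,q_j\}$ and $\{p_j,q_i\}$ do not interleave. By assumption, neither do $\{p_i,q_i\}$ and $\{p_j,q_j\}$. So among the terminals of any two pairs, the letters $p$ and $q$ alternate.

Two pairs $j,k$ cannot lie in different arcs between $p_i$ and $q_i$. Indeed, up to exchanging $j$ and $k$, alternation with pair $i$ would force the order $p_i,q_k,p_k,q_i,p_j,q_j$. In this order the letters of pairs $j$ and $k$ do not alternate. Hence, after renumbering and possibly reflecting, the cyclic order is
$$p_1,q_1,p_2,q_2,p_3,q_3,p_4,q_4 .$$

*Crossings with rays.* Let $i,j,k$ be distinct and let $A=[p_iq_j]$. Since $C_{ij}$ does not separate pair $k$, every curve from $p_k$ to $q_k$ crosses $\hat A$ an even number of times. Apply this to the curve $\mathrm{ray}(p_k)\cup\mathrm{ray}(q_k)$. It does not cross $\hat A$ at $o$, because $p_k$ and $q_k$ are consecutive. So
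$$\mathrm{cr}(A,\mathrm{ray}(p_k))+\mathrm{cr}(A,\mathrm{ray}(q_k))=0.$$
By (a) one summand vanishes, and hence both do. Using (a) also for $k\in\{i,j\}$, we conclude:

- (c) $\mathrm{cr}([p_iq_j],\mathrm{ray}(x))=0$ for each of the six terminals $x\notin\{p_i,q_j\}$.

Put $A_i=[p_iq_{i+2}]$, with indices modulo $4$. The ends of $A_i$ and $A_{i+1}$ interleave, so (c) and Lemma 3.2 give $\mathrm{cr}(A_i,A_{i+1})=1$. By (b), $A_{i-1}$ and $A_{i+1}$ are disjoint. Thus they meet $A_i$ in two disjoint nonempty subpaths.

*Order along the paths.* We claim that $A_i$, traversed from $p_i$, meets $A_{i+1}$ before $A_{i-1}$. By symmetry, take $i=1$. Let $y$ be a crossing of the curves $A_1$ and $A_4$, lying in the disk of a vertex $x$. Suppose that $A_1$ meets $A_2$ only after $x$.

The curve $\mathrm{ray}(p_1)\cup\mathrm{ray}(q_2)$ crosses $\hat A_2$ at $o$, and by (c) it crosses $\hat A_2$ an even number of times elsewhere. So every curve from $p_1$ to $q_2$ crosses $\hat A_2$ an odd number of times.

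Consider the curve that follows $A_1$ from $p_1$ to $y$ and then $A_4$ to $q_2$. Its second part is disjoint from $\hat A_2$ by (a) and (b). Its first part avoids $A_2$. Hence the first part crosses some $Z\in\{\mathrm{ray}(p_2),\mathrm{ray}(q_4)\}$ an odd number of times. By (c), the part of $A_1$ after $y$ also crosses $Z$.

So the path $A_1$ meets $Z$ both at or before $x$ and at or after $x$. As $A_1\cap Z$ is a subpath, $x\in Z$. But $x\in A_4$, and $A_4$ avoids $Z$ by (a). This proves the claim.

*Final contradiction.* Choose $x_i\in A_i\cap A_{i+1}$. The path $A_i$ visits $p_i,x_i,x_{i-1},q_{i+2}$ in this order. Cutting each $A_i$ into these three pieces and regrouping them gives
$$\sum_{i} d(p_i,q_{i+2})=\sum_i\big(d(p_i,x_i)+d(x_i,x_{i+1})+d(x_{i+1},q_i)\big)\ \ge\ \sum_i d(p_i,q_i).$$
Therefore
$$4(\lambda+\delta)\le\sum_i g(p_i,q_{i+2})\le\sum_i g(p_i,q_i)\le4\lambda,$$
which is impossible. ∎

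### 5.3 Counting

Triangulate $G$, giving each new edge the distance between its ends as its length. The metric does not change, and every fundamental cycle of $T$ has length at most $4\rho$. By Lemma 5.1, each fundamental cycle and each $C_{ij}$ separates at most $S=O((\rho/\delta)^2)$ pairs.

**Lemma 5.6.** *There are at most $n(3S+3)$ sets $\{i,j\}$ such that pairs $i$ and $j$ interleave.*

*Proof.* Cutting the sphere along $T$ gives a polygon triangulated by the non-tree edges. Draw it as a convex polygon. Each terminal is a leaf of $T$, so it corresponds to exactly one corner. Represent pair $i$ by the segment $p_iq_i$. Interleaving pairs give crossing segments.

If a segment crosses a diagonal, then the fundamental cycle of that diagonal separates the pair. Hence a closed triangle meets at most $3S+3$ segments: at most three end in its corners, and each of the others crosses one of its sides.

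The closed triangles that meet segment $i$ form a subtree $Y_i$ of the dual tree. Root the dual tree. If segments $i$ and $j$ cross, then $Y_i$ and $Y_j$ intersect, so one of them contains the top node of the other. Each of the $n$ top nodes lies in at most $3S+3$ subtrees. ∎

*Proof of Theorem 1.6.* Assume $n\ge4$ and choose four distinct indices uniformly at random. By Lemma 5.6, two specified ones interleave with probability at most $(6S+6)/(n-1)$. For three specified ones $i,j,k$, the cycle $C_{ij}$ separates pair $k$ with probability at most $S/(n-2)$. Lemma 5.5 and the union bound give
$$1\le 6\cdot\frac{6S+6}{n-1}+24\cdot\frac{S}{n-2}.$$
Hence $n\le 60S+38=O((\rho/\delta)^2)$. ∎

## 6 Lower Bounds: Proof of Theorem 1.2

Fix an integer $m\ge2$, and put $B=2m+2$ and $L=2B$.

### 6.1 Monotone paths

An *arrangement of $m$ pseudolines* consists of graphs of $m$ continuous functions $\mathbb R\to\mathbb R$ such that any two meet exactly once, and cross there. A *monotone path* follows the pseudolines from left to right. It *turns* whenever it changes pseudoline.

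**Theorem 6.1 (Matoušek [9]).** *Some arrangement of $m$ pseudolines has a monotone path with $N=\Omega(m^2/\log m)$ turns.*

Take this arrangement, and number the pseudolines from bottom to top at the far left. For a point $x$, define $\sigma(x)\in\{-1,0,1\}^m$ by letting $\sigma_z(x)$ be $1$, $0$, or $-1$ according as $x$ is above, on, or below pseudoline $z$. Let $x_s$ be a point of the path immediately before its $s$-th turn. It lies on exactly one pseudoline.

The next lemma is a variant of Pinchasi and Rote's correspondence [10] between monotone paths and antichains.

**Lemma 6.2.** *For $s\ne s'$ there is a prefix or a suffix $I$ of $[m]$ with $\sum_{z\in I}(\sigma_z(x_s)-\sigma_z(x_{s'}))\ge1$.*

*Proof.* Let the $s$-th turn go from pseudoline $a$ to pseudoline $b$, and put $\eta=\sigma(x_s)-\sigma(x_{s+1})$.

If $z\ne b$ and $\eta_z\neq0$, then $z$ crosses $b$ to the left of $x_{s+1}$. In that case $\sigma_z(x_{s+1})=-1$ if $z<b$, and $\sigma_z(x_{s+1})=1$ if $z>b$. Hence $\eta_z\ge0$ for all $z<b$, and $\eta_z\le0$ for all $z>b$. Moreover, $(\eta_a,\eta_b)$ equals $(1,-1)$ if $a<b$ and $(-1,1)$ if $a>b$.

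In both cases, the first nonzero entry of $\eta$ is positive and the last is negative. This property is preserved under sums, so it holds for $\sigma(x_s)-\sigma(x_{s'})$ whenever $s<s'$. For $s<s'$, take the prefix that ends at the first nonzero entry. For $s>s'$, take the suffix that starts at the last one. ∎

### 6.2 The local gadget

Let $H$ be the plane graph with one vertex for each cell and one for each edge of the arrangement. Each arrangement edge is joined to its two cells by edges of length $1$. We identify $x_s$ with the arrangement edge containing it.

Any two cells are connected by a route that crosses only the pseudolines separating them, once each [2, Section 4.2]. Hence, for every vertex $x$ of $H$ and every cell $t$,
$$d_H(x,t)=\|\sigma(x)-\sigma(t)\|_1=m-\langle\sigma(x),\sigma(t)\rangle .$$

There are $2m$ unbounded cells $t_I$, one for each prefix or suffix $I$ of $[m]$. The cell $t_I$ lies above exactly the pseudolines in $I$. These cells appear on the outer face of $H$, with $t_I$ opposite to $t_{[m]\setminus I}$.

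Take a second copy $H'$, and join $t_I$ to $t'_{[m]\setminus I}$ by an edge of length $L$ for every $I$. The result is planar: draw the two copies on opposite hemispheres and rotate one by half a turn.

Put $u=t_\emptyset$ and $v=t'_{[m]}$, so that $uv$ is one of the new edges. Let $h_s=\sum_z\sigma_z(x_s)$, so that $|h_s|<m$. Attach a leaf $p_s$ to $x_s$ by an edge of length $m-h_s$, and a leaf $q_s$ to $x'_s$ by an edge of length $m+h_s$.

**Lemma 6.3.** *In this gadget:*

1. *$d(u,v)=L$, $\ d(p_s,u)=d(q_s,v)=2m$, and $d(p_s,v)=L+2m$;*
2. *$d(p_s,q_s)=L+4m$;*
3. *$d(p_s,q_{s'})\le L+4m-2$ for $s\ne s'$.*

*Proof.* Map $x\in H$ to $(\sigma(x),0)$ and its copy $x'\in H'$ to $(-\sigma(x),L)$. The length of every edge among these vertices equals the $\ell_1$-distance between the images of its ends. So $\ell_1$-distances are lower bounds on distances in the gadget. Together with the formula for $d_H$, this gives (1).

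A path from $x_s$ to $x'_s$ visits some cell $t$ of $H$. Its length is therefore at least
$$\|\sigma(x_s)-\sigma(t)\|_1+\|\sigma(t)+\sigma(x_s)\|_1+L=2m+L.$$
The two leaf edges add $2m$, and the route through $uv$ attains the total. This proves (2).

For (3), take $I$ from Lemma 6.2 and let $\tau=\sigma(t_I)$. The route through $t_I$ and $t'_{[m]\setminus I}$ has length
$$(m-h_s)+(m-\langle\sigma(x_s),\tau\rangle)+L+(m+\langle\sigma(x_{s'}),\tau\rangle)+(m+h_{s'}).$$
This equals $L+4m-2\sum_{z\in I}(\sigma_z(x_s)-\sigma_z(x_{s'}))$, which is at most $L+4m-2$. ∎

### 6.3 The frame

The *frame* consists of a path $y_0y_1\cdots y_m$ of unit edges, a hub $z$, and *ports* $u_c,v_c$ for $c\in[m]$. The ports have the following edges.

| Edge | $u_cy_c$ | $v_cy_{c-1}$ | $u_cz$ | $v_cz$ | $u_cv_c$ |
|---|---|---|---|---|---|
| Length | $B+c$ | $B-c-1$ | $B-c$ | $B+c$ | $L$ |

The staggered attachments to the path imitate Kelly's planar posets of large dimension [6]. The frame is planar: place $v_1,u_1,v_2,u_2,\dots$ on a line, with the path on one side and $z$ on the other.

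**Lemma 6.4.** *In the frame, $d(u_c,v_c)=L$ and $d(u_c,y_m)=B+m$. Moreover, $d(u_c,v_{c'})\le L-1$ for $c\ne c'$.*

*Proof.* Every edge at a port has length at least $B/2$. A $u_c$–$v_c$ path through another port contains four such edges or an edge of length $L$, so its length is at least $L$. The three remaining $u_c$–$v_c$ paths have length exactly $L$.

Similarly, a $u_c$–$y_m$ path through another port has length at least $3B/2>B+m$, while the direct route has length $B+m$.

If $c<c'$, the route from $u_c$ through $y_c,\dots,y_{c'-1}$ to $v_{c'}$ has length $L-2$. If $c>c'$, the route through $z$ has length $L-(c-c')$. ∎

### 6.4 Assembling the graph

For each $c\in[m]$, take a copy of the gadget and identify its edge $uv$ with $u_cv_c$. Gluing planar graphs along an edge preserves planarity. It also preserves the distances within each piece, because the common edge is a shortest path in both.

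Let $p_{c,s}$ and $q_{c,s}$ be the leaves of copy $c$. Since $L+4m=8m+4$, Lemmas 6.3 and 6.4 give
$$d(p_{c,s},q_{c,s})=8m+4,\qquad d(p_{c,s},q_{c',s'})\le 8m+3\quad\text{for }(c,s)\ne(c',s').$$
For $c\neq c'$, the second bound comes from the route through $u_c$ and $v_{c'}$. All lengths are positive integers, so subdividing the edges makes the graph unweighted.

Given $\varepsilon$, choose the largest $m$ with $\varepsilon<1/(8m+4)$. The $mN=\Omega(\varepsilon^{-3}/\log(1/\varepsilon))$ pairs form an $\varepsilon$-comatching, which proves the lower bound in Theorem 1.4.

Let $P=\{p_{c,s}\}$. The only valid answer to the query $q_{c,s}$ is $p_{c,s}$, so every $\varepsilon$-coreset equals $P$.

Finally, $p_{c,s}$ is at distance $2m$ from $u_c$ and at distance $6m+4$ from $v_c$. Hence every point of $P$ is at distance exactly $2m+B+m=5m+2$ from $y_m$. Points in different copies are at least $4m+B=6m+2$ apart, so this common distance is at most $\mathrm{diam}(P)$. This completes the proof of Theorem 1.2. ∎

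## References

1. M. de Berg and L. Theocharous. A coreset for approximate furthest-neighbor queries in a simple polygon. SoCG 2024.
2. A. Björner, M. Las Vergnas, B. Sturmfels, N. White, and G. M. Ziegler. *Oriented Matroids*, 2nd edition. Cambridge University Press, 1999.
3. R. Bourneuf and M. Pilipczuk. Bounding ε-scatter dimension via metric sparsity. SODA 2025.
4. T. M. Chan, E. Grant, J. Könemann, and M. Sharpe. Weighted capacitated, priority, and geometric set cover via improved quasi-uniform sampling. SODA 2012.
5. V. Fredslund-Hansen, S. Mozes, and O. Weimann. A tight bound for facial distance patterns in planar graphs. arXiv:2608.07187, 2026.
6. D. Kelly. On the dimension of partially ordered sets. *Discrete Mathematics* 35, 1981.
7. K. Kluk, H. Le, W. Nadara, M. Pilipczuk, H. Tierno, and Vinayak. A polynomial coreset for furthest neighbor in planar metrics. arXiv:2603.28100, 2026.
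8. J. Li and M. Parter. Planar diameter via metric compression. STOC 2019.
9. J. Matoušek. Lower bounds on the length of monotone paths in arrangements. *Discrete & Computational Geometry* 6:129–134, 1991.
10. R. Pinchasi and G. Rote. On the maximum size of an anti-chain of linearly separable sets and convex pseudo-discs. arXiv:0707.0311, 2007.
11. J. Scott. Quasi-commuting families of quantum minors. *Journal of Algebra* 290, 2005.
12. K. Varadarajan. Weighted geometric set cover via quasi-uniform sampling. STOC 2010.
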